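\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sour}{\mathop{\boldsymbol s}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\newcommand{\Tor}{\mathop{\mathrm{Tor}}\nolimits}
\newcommand{\inv}{^{-1}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}

\title[Norm elements and homological dimension zero]{Norm elements and ample groupoids of homological dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05, 22A22}

\begin{document}

\begin{abstract}
Steinberg showed that the ample groupoids of homological dimension zero are exactly the AF groupoids, and he determined the ample groupoids of homological dimension zero over any unital ring. We give a short, elementary proof of both results, with no Hausdorff or countability assumption. The main step constructs, in the integral algebra of a quasi-compact ample groupoid, an analogue of the norm element of a finite group.
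\end{abstract}

\maketitle

\section{Introduction}
The AF groupoids are the ample groupoids that can be exhausted by a directed family of compact open principal subgroupoids. They serve as models for AF $C^*$-algebras~\cite{Renault} and are central to the orbit theory of Cantor systems~\cite{GPS}. Matui~\cite{Matui} showed that their integral homology is concentrated in degree $0$. Steinberg~\cite{SteinbergAF} recently proved that this property characterizes them once arbitrary coefficient modules are allowed.

\begin{theorema}[Steinberg]
The ample groupoids of homological dimension $0$ are precisely the AF groupoids.
\end{theorema}

He also treated modules over the algebra $R\cG$, where $R$ is a unital ring. Throughout, $R$ may be noncommutative, and $1\neq 0$ in $R$.

\begin{theoremb}[Steinberg]
For an ample groupoid $\cG$ to have $R$-homological dimension $0$, it is necessary and sufficient that:
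\begin{enumerate}
\item some directed family of quasi-compact open subgroupoids covers $\cG$;
\item every finite subgroup of every isotropy group of $\cG$ has order invertible in $R$.
\end{enumerate}
\end{theoremb}

This note gives a simpler proof of these theorems. In the only earlier proof that we know of, that of~\cite{SteinbergAF}, sufficiency is the longer direction. Following Steinberg and van Wyk's work on von Neumann regularity~\cite{SvW}, it treats group bundles, then groupoids with constant orbit size, and then inducts on the number of orbit sizes. Connecting these cases requires Morita invariance, continuity of homology, a long exact sequence for open invariant subsets and a change of rings theorem.

We replace all of this by the argument that shows that the order of a finite group annihilates its higher homology (cf.~\cite[Section~III.10]{Brown}). For a quasi-compact groupoid $\cH$ and a common multiple $m$ of its isotropy orders, we find $f\in\Z\cH$ that is constant on each range fiber and sums to $m$ on each source fiber. We call $f$ a \emph{norm element}. It is an integral counterpart of the cut-off functions of proper groupoids; see~\cite[Proposition~2.12]{PV} for these in the ample setting. No structure theory is needed to construct $f$. Constancy on range fibers follows from finitely many equations in $\Z\cH$, and an equation that holds on one fiber holds on all nearby fibers, even where the orbit size or the isotropy jumps. The local solutions are then glued along clopen invariant sets, a familiar device (cf.~\cite[Lemma~3.4]{GPS} and~\cite{SvW}).

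For necessity we keep the counting argument of~\cite[Proposition~3.6]{SvW} and~\cite[Lemma~4.2]{SteinbergAF}, which goes back to Connell~\cite{Connell} for groups, and shorten the steps before and after it. The function to which it applies is obtained directly from the vanishing of one homology group, by the idea behind Villamayor's flatness criterion~\cite[Theorem~4.23]{Lam}. Quasi-compactness then follows from a bound on word length. Thus Shapiro's lemma, finite presentation of the trivial module and local finiteness of inverse semigroups are not needed either.

Section~\ref{s:algebras} fixes notation and proves two lemmas on convolution. Section~\ref{s:homology} recalls groupoid homology, about which we use only that it is a derived functor. Theorem~B is proved in Section~\ref{s:B}, and Theorem~A is deduced from it in Section~\ref{s:A}.

\section{Ample groupoids and invariant functions}\label{s:algebras}
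Our conventions are those of~\cite{SteinbergAF}. In particular, \emph{quasi-compact} refers to the finite subcover property, and \emph{compact} means quasi-compact and Hausdorff. A topological groupoid $\cG$ is \emph{ample} if its source and range maps $\sour,\ran$ are local homeomorphisms and its unit space $\cG^0$ is Hausdorff with a basis of compact open sets. The space $\cG$ itself may fail to be Hausdorff. For $x\in\cG^0$, put $\cG_x=\sour\inv(x)$ and $\cG^x=\ran\inv(x)$. The \emph{isotropy group} at $x$ is $\cG_x^x=\cG_x\cap\cG^x$, and $\cG$ is \emph{principal} if all these groups are trivial. The \emph{orbit} of $x$ is $\ran(\cG_x)$, and unions of orbits are called \emph{invariant} sets.

A \emph{bisection} is an open subset of $\cG$ on which both $\sour$ and $\ran$ are injective. Compact bisections are closed under products and inverses, and they form a basis of the topology. A quasi-compact ample groupoid is covered by finitely many of them. Its unit space is therefore compact, and its fibers, orbits and isotropy groups have bounded finite size.

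The algebra $R\cG$ of~\cite{SteinbergAlg} is the $R$-span of the characteristic functions $1_U\colon\cG\to R$ of the compact bisections $U$, with product
\begin{equation}\label{eq:conv}
(fa)(g)=\sum_{h\in\cG_{\sour(g)}}f(gh\inv)a(h).
\end{equation}
One has $1_U1_V=1_{UV}$. If $W\subseteq\cG^0$ is compact open, then multiplying by $1_W$ on the left cuts a function down to $\ran\inv(W)$, and multiplying on the right cuts it down to $\sour\inv(W)$. So the $1_W$ are local units. For an open subgroupoid $\cH$, extension by zero makes $R\cH$ a subring of $R\cG$.

Define $\sour_*\colon R\cG\to R\cG^0$ by
\[\sour_*f(x)=\sum_{g\in\cG_x}f(g).\]
Since $\sour_*1_U=1_{\sour(U)}$, the function $\sour_*f$ is always locally constant, and
\[\delta_U=1_U-1_{\sour(U)}\]
lies in $\ker\sour_*$ for each compact bisection $U$. The \emph{trivial right module} is $R\cG^0$ with the action $(\varphi\cdot a)(x)=\sum_{h\in\cG_x}\varphi(\ran(h))a(h)$. By~\eqref{eq:conv}, $\sour_*$ is a homomorphism of right modules onto it. In particular, $\ker\sour_*$ is a right ideal.

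Given a subgroupoid $\cH$, we say that $f\in R\cG$ is \emph{$\cH$-invariant} if $f(gh)=f(g)$ for all composable $g\in\cG$ and $h\in\cH$. When $\cH=\cG$, this says that $f$ is constant on each range fiber.

\begin{Lemma}\label{l:invariant}
Let $f\in R\cG$.
\begin{enumerate}
\item If $U_1,\ldots,U_k$ are compact bisections and $f\delta_{U_i}=0$ for all $i$, then $f$ is invariant under the subgroupoid generated by $U_1\cup\cdots\cup U_k$.
\item If $f$ is constant on $\cG^x$ and $a\in\ker\sour_*$, then $fa$ vanishes on $\cG^x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $u\in U_i$ and $g\in\cG_{\ran(u)}$, formula~\eqref{eq:conv} gives $(f\delta_{U_i})(gu)=f(g)-f(gu)$. The arrows $h$ that satisfy $f(gh)=f(g)$ for all $g\in\cG_{\ran(h)}$ are closed under products and inverses, and (1) follows. If $f$ has the constant value $c$ on $\cG^x$, then~\eqref{eq:conv} gives $(fa)(g)=c\cdot\sour_*a(\sour(g))$ for $g\in\cG^x$, which proves (2).
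\end{proof}

The next lemma is the standard description of the stalks of $R\cG$ in the sheaf picture of~\cite{SteinbergSheaves}. Elements of $R\cG$ can be discontinuous when $\cG$ is not Hausdorff, so we include the proof.

\begin{Lemma}\label{l:spread}
If $b\in R\cG$ vanishes on $\cG^x$, then $1_Wb=0$ for every sufficiently small compact open neighborhood $W$ of $x$ in $\cG^0$.
\end{Lemma}
\begin{proof}
Write $b$ as a finite sum $\sum_i c_i1_{B_i}$ with the $B_i$ compact bisections. Take $W$ small enough to miss the closed set $\ran(B_i)$ whenever $x\notin\ran(B_i)$, and to lie in the open set $\ran(B_i\cap B_j)$ whenever $x\in\ran(B_i\cap B_j)$. In the first case $WB_i=\emptyset$, and in the second $WB_i=WB_j$. Group the terms of $1_Wb=\sum_ic_i1_{WB_i}$ with $x\in\ran(B_i)$ according to the unique point $g\in\cG^x$ that $B_i$ contains. Within the group of $g$ the sets $WB_i$ coincide, and the coefficients add up to $b(g)=0$.
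\end{proof}

\section{Groupoid homology}\label{s:homology}
From now on, modules are left modules and are \emph{unitary}, meaning that each element is fixed by some local unit $1_W$. The category of $\Z\cG$-modules has enough projectives, and the homology groups
\[H_n(\cG,M)=\Tor_n^{\Z\cG}(\Z\cG^0,M)\]
are the left derived functors of $M\mapsto\Z\cG^0\otimes_{\Z\cG}M$; see~\cite[Section~2]{Miller}.

An $R\cG$-module $M$ is a $\Z\cG$-module through the natural map $\Z\cG\to R\cG$. If an integer $m$ is invertible in $R$, then multiplication by $m$ is an automorphism of $M$. It is then also an automorphism of $H_n(\cG,M)$, because $H_n(\cG,-)$ is additive. We say that $\cG$ has \emph{$R$-homological dimension $0$} if $H_n(\cG,M)=0$ for all $n\geq1$ and all $R\cG$-modules $M$. When $R=\Z$, the ring is left out of the terminology.

Let $I$ be the kernel of $\sour_*\colon\Z\cG\to\Z\cG^0$. For a $\Z\cG$-module $M$, write $IM$ for the additive group generated by the $ay$ with $a\in I$ and $y\in M$. Local units give $\Z\cG\otimes_{\Z\cG}M\cong M$, and so right exactness of the tensor product gives a natural isomorphism $H_0(\cG,M)\cong M/IM$.

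\begin{Lemma}\label{l:homology}
Let $\cG$ be an ample groupoid.
\begin{enumerate}
\item If $N\subseteq F$ are $\Z\cG$-modules and $H_1(\cG,F/N)=0$, then $N\cap IF=IN$.
\item Each group $H_n(\cG,M)$ with $n\geq1$ is isomorphic to $(N\cap IF)/IN$ for some $\Z\cG$-modules $N\subseteq F$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The long exact sequence of derived functors contains
\[H_1(\cG,F)\to H_1(\cG,F/N)\to N/IN\to F/IF,\]
and the last map has kernel $(N\cap IF)/IN$. This proves (1). For (2), write $M\cong F/N$ with $F$ projective. The same sequence settles the case $n=1$. For $n\geq2$ we have $H_n(\cG,M)\cong H_{n-1}(\cG,N)$, and induction applies.
\end{proof}

\section{Proof of Theorem~B}\label{s:B}
Each direction rests on one proposition about invariant functions. We start with necessity. The count in the third paragraph of the following proof is the one from~\cite{SvW,SteinbergAF}.

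\begin{Prop}\label{p:necessity}
Suppose that $H_1(\cG,M)=0$ for all $R\cG$-modules $M$. Let $\cH$ be the subgroupoid generated by compact bisections $U_1,\ldots,U_k$. Then $\cH$ is open and quasi-compact, and the orders of its isotropy groups are invertible in $R$.
\end{Prop}
\begin{proof}
We may take the list $U_1,\ldots,U_k$ to be closed under inverses. Then $\cH$ is the union of the compact bisections $U_{i_1}\cdots U_{i_\ell}$ with $\ell\geq1$, so it is open. Its unit space $X=\bigcup_i\sour(U_i)$ is compact open.

In the $R\cG$-module $F=(R\cG)^k$, let $z=(\delta_{U_1},\ldots,\delta_{U_k})$ and $N=R\cG z$. From $1_X\delta_{U_i}=\delta_{U_i}=\delta_{U_i}1_X$ we get $z\in N\cap IF$. By Lemma~\ref{l:homology}(1), $z\in IN=I\cdot R\cG z$. Since $\ker\sour_*$ is a right ideal of $R\cG$, it follows that $z=ez$ for some $e\in R\cG$ with $\sour_*e=0$. Put $f=1_X-e$. Then $f\delta_{U_i}=0$ for all $i$, so $f$ is $\cH$-invariant by Lemma~\ref{l:invariant}(1). Moreover,
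\begin{equation}\label{eq:one}
\sum_{g\in\cG_x}f(g)=1\qquad\text{for all }x\in X.
\end{equation}

Write $f$ as a linear combination of $d$ characteristic functions of bisections. Each range fiber then has at most $d$ points where $f$ is nonzero. Given $x\in X$, use~\eqref{eq:one} to pick $g\in\cG_x$ with $f(g)\neq0$. By invariance, $f$ is nonzero on all of $g\cH^x\subseteq\cG^{\ran(g)}$, and so $|\cH^x|\leq d$. Also, $\cG_x$ is partitioned into cosets $g'\cH_x^x$, each of size $|\cH_x^x|$, and $f$ is constant on each of them. Hence~\eqref{eq:one} shows that $|\cH_x^x|$ is invertible in $R$.

Finally, write $h\in\cH$ as $u_1\cdots u_\ell$ with all $u_j\in\bigcup_iU_i$ and $\ell\geq1$ minimal. The $\ell$ prefixes $u_1\cdots u_j$ lie in $\cH^{\ran(h)}$, and they are distinct by minimality. Thus $\ell\leq d$. So $\cH$ is the union of the finitely many compact sets $U_{i_1}\cdots U_{i_\ell}$ with $\ell\leq d$.
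\end{proof}

For sufficiency we construct norm elements. When $\cH$ is a finite group of order $m$, the element below is the sum of the elements of $\cH$.

\begin{Prop}\label{p:norm}
Let $\cH$ be a quasi-compact ample groupoid, and let $m$ be a common multiple of the orders of its isotropy groups. Then there is an $\cH$-invariant $f\in\Z\cH$ with $\sour_*f=m1_{\cH^0}$.
\end{Prop}
\begin{proof}
Cover $\cH$ by compact bisections $U_1,\ldots,U_k$, and fix $x\in\cH^0$. Choose a compact bisection through each point of the finite set $\cH^x$, and let $b\in\Z\cH$ be the sum of their characteristic functions. Then $b=1$ on $\cH^x$, so every $b\delta_{U_i}$ vanishes on $\cH^x$ by Lemma~\ref{l:invariant}(2). By Lemma~\ref{l:spread}, there is a compact open neighborhood $W$ of $x$ with $1_Wb\delta_{U_i}=0$ for $i=1,\ldots,k$. The orbit of $x$ is finite, so we can choose $W$ to meet it only in $x$. Now $1_Wb$ is $\cH$-invariant by Lemma~\ref{l:invariant}(1), and
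\[\sour_*(1_Wb)(x)=\sum_{g\in\cH_x^x}b(g)=|\cH_x^x|.\]
An integer multiple $f_x$ of $1_Wb$ therefore satisfies $\sour_*f_x(x)=m$.

The locally constant function $\sour_*f_x$ is constant on orbits, because for $h\in\cH$ the bijection $g\mapsto gh$ from $\cH_{\ran(h)}$ to $\cH_{\sour(h)}$ preserves $f_x$. Hence
\[Y_x=\{y\in\cH^0\mid\sour_*f_x(y)=m\}\]
is a clopen invariant neighborhood of $x$. Finitely many of these sets, say $Y_{x_1},\ldots,Y_{x_t}$, cover $\cH^0$. The sets $Z_j=Y_{x_j}\setminus\bigcup_{i<j}Y_{x_i}$ are clopen and invariant, and they partition $\cH^0$. Thus $f=\sum_jf_{x_j}1_{Z_j}$ is $\cH$-invariant, and $\sour_*f=\sum_jm1_{Z_j}=m1_{\cH^0}$.
\end{proof}

\begin{Cor}\label{c:torsion}
Let $\cG$ be a directed union of quasi-compact open subgroupoids, let $M$ be a $\Z\cG$-module and let $n\geq1$. Then each element of $H_n(\cG,M)$ is annihilated by a finite product of orders of finite subgroups of isotropy groups of $\cG$.
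\end{Cor}
\begin{proof}
By Lemma~\ref{l:homology}(2), it suffices to take $\Z\cG$-modules $N\subseteq F$ and $z\in N\cap IF$, and to find such a product $m$ with $mz\in IN$. Write $z$ as a finite sum $\sum_ia_iy_i$ with $a_i\in I$ and $y_i\in F$. Finitely many compact bisections suffice to express the $a_i$, and by directedness one quasi-compact open subgroupoid $\cH$ contains them all. So $a_i\in\Z\cH$ for all $i$.

Let $m$ be the product of the distinct orders of isotropy groups of $\cH$, and take $f\in\Z\cH$ from Proposition~\ref{p:norm}. Lemma~\ref{l:invariant}(2), applied in $\cH$, gives $fa_i=0$. The element $e=m1_{\cH^0}-f$ thus belongs to $I$ and satisfies $ea_i=ma_i$ for all $i$. Therefore $mz=ez\in IN$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that $\cG$ has $R$-homological dimension $0$. The subgroupoids generated by finitely many compact bisections form a directed family that covers $\cG$, so Proposition~\ref{p:necessity} gives (1). A finite subgroup of $\cG_x^x$ lies in some member $\cH$ of this family. Its order divides $|\cH_x^x|$, which is invertible in $R$ by the same proposition. This gives (2).

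Now assume (1) and (2), and let $\xi\in H_n(\cG,M)$ with $M$ an $R\cG$-module and $n\geq1$. By Corollary~\ref{c:torsion}, $m\xi=0$ for an integer $m$ that is invertible in $R$. Multiplication by $m$ is an automorphism of $H_n(\cG,M)$, so $\xi=0$.
\end{proof}

\begin{Rmk}
A norm element need not be continuous. Let $\cH^0=\mathbb N\cup\{\infty\}$ be a convergent sequence, and form $\cH$ by adjoining an isotropy element $\gamma$ of order $2$ at $\infty$ as a second limit of the sequence. Then $U=\mathbb N\cup\{\gamma\}$ is a compact bisection. The norm element for $m=2$ is $1_{\cH^0}+1_U$, which equals $2$ on $\mathbb N$ and $1$ at $\infty$ and $\gamma$.
\end{Rmk}

\section{Proof of Theorem~A}\label{s:A}
It remains to interpret the two conditions of Theorem~B when $R=\Z$.

\begin{proof}[Proof of Theorem~A]
An AF groupoid satisfies (1) by definition, and it satisfies (2) because it is principal. So it has homological dimension $0$.

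Conversely, let $\cG$ have homological dimension $0$. By (1), it is covered by a directed family of quasi-compact open subgroupoids $\cH$. The isotropy groups of each $\cH$ are finite, and by (2) their orders are invertible in $\Z$. Hence $\cH$ is principal. The continuous map $(\ran,\sour)\colon\cH\to\cH^0\times\cH^0$ is then injective, so $\cH$ is Hausdorff and therefore compact. Thus $\cG$ is AF.
\end{proof}

\end{document}
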